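\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PU}{PU}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
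\newcommand{\Och}{\Omega^{ch}}
\newcommand{\tO}{\widetilde\Omega}
\newcommand{\no}[1]{{:}#1{:}}

\begin{document}
\pagestyle{plain}
\title{The Cohomology of Chiral de Rham Complexes on Compact Ball Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cohomology of the chiral de Rham complex is calculated, in every degree, on every smooth compact quotient of a complex ball. The subalgebra of projectively invariant sections is identified, its character is found, and it is shown not to be strongly finitely generated. In dimension one this sharpens a theorem of Song and Xie and disproves their conjecture.
\end{abstract}

\maketitle

\section{Introduction}

Malikov, Schechtman and Vaintrob \cite{MSV} attached to every complex manifold $X$ a sheaf of vertex superalgebras $\Och_X$, the chiral de Rham complex. It is bigraded by conformal weight and fermion number, and in weight zero it is the sheaf of holomorphic forms. Its cohomology refines the elliptic genus \cite{BL} and enters Borisov's work on mirror symmetry \cite{Bo}. The Euler characteristic is given by the Riemann--Roch formula. The individual cohomology groups are harder to find, because $\Och_X$ is only an iterated extension of vector bundles, and the extensions are not $\cO_X$-linear.

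For compact Ricci-flat K\"ahler manifolds the global sections were determined in \cite{S,LS}. For projective spaces they were described in \cite{MS1}, and the intermediate cohomology was found in \cite{MS2}. Sections on the upper half plane that are invariant under a congruence subgroup were studied in \cite{D,DS}. The work closest to ours is that of Song and Xie \cite{SX}. For a closed curve of genus $g\geq2$ they proved that
\[
H^0(X,\Och_X)\cong M_1\oplus M_2 .
\]
Here $M_2$ is a sum of spaces of holomorphic pluridifferentials, and $M_1$ is the algebra $\cW^T(V)$ of $\mathfrak{sl}_2$-invariants in the $\beta\gamma-bc$ system of rank one. They left the structure of $M_1$ open, and conjectured that it is generated by two fields $L$ and $G$ of weight two.

These curves are the compact quotients of the ball of dimension one. In this paper we treat compact ball quotients of every dimension $d$, and cohomology of every degree $p$. Let $q$ and $y$ count weight and fermion number, and let $\doteq$ denote equality in all positive weights. The main result (Theorem \ref{thm:ball}) is
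\[
\ch H^p(X,\Och_X)\doteq\sum_\mu N_\mu\,h^p(E_\mu)-\sum_{\lambda}\sum_{i=0}^{d-1}D_{\lambda,i}\,\big(r^p_{\lambda,i}+r^{p-1}_{\lambda,i}\big).
\]
The $E_\mu$ are the irreducible holomorphic tensor bundles of $X$, and each $r^p_{\lambda,i}$ is the smaller of two of their cohomology dimensions. The series $N_\mu$ and $D_{\lambda,i}$ are explicit determinants that do not depend on $X$.

We also determine the algebra $\cM_d$ of $\mathfrak{sl}_{d+1}$-invariants, which is $M_1$ when $d=1$. It is a reduction of the super $\cW_{1+\infty}$ algebra of central charge $d+1$, and
\[
\ch\cM_d=\frac1{1+y}\Big(y+\prod_{s=2}^{d+1}\prod_{m\geq s}\frac{(1+yq^m)(1+y^{-1}q^m)}{(1-q^m)^2}\Big)
\]
(Theorem \ref{thm:inv}). Neither $\cM_d$ nor $H^0(X,\Och_X)$ is strongly finitely generated (Theorem \ref{thm:sfg}). The conjecture of \cite{SX} already fails in weight four (Corollary \ref{cor:conj}). For curves we obtain closed formulas for the characters of $H^0$ and $H^1$ in terms of $g$ (Theorem \ref{thm:curve}).

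The method uses the projective structure of $X$ in place of the smooth resolution of \cite{S,SX}. On the cone over $\PP^d$ the coordinate changes become linear, so that the chiral de Rham complex becomes a vector bundle. We recover $\Och_X$ from this bundle by a reduction, and the main point is that the reduction is exact in positive weights. This expresses $H^p(X,\Och_X)$ through coherent cohomology on every compact complex manifold with a projective structure, K\"ahler or not (Theorem \ref{thm:proj}). Reduction along a principal bundle is a known way to construct sheaves of vertex algebras \cite{GMS}, and the first of our two reduction steps is studied for free fields in \cite{FS}. The splitting by central characters in section \ref{sec:ball} is the device behind the BGG complex of \cite{F}. Irreducible locally symmetric spaces of higher rank are not covered.

In section \ref{sec:cdr} we recall the chiral de Rham complex and compute some free field characters. Section \ref{sec:proj} treats projective structures, and section \ref{sec:ball} the cohomology of ball quotients. Section \ref{sec:global} studies the algebra of global sections and ends with the case of curves.

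\section{Chiral de Rham Complex}\label{sec:cdr}

\subsection{Vertex algebras}
We use the conventions of \cite{Kac}. Vertex algebras are superalgebras, brackets are supercommutators, and Wick products are nested from the right. If $A$ has weight $k$, we write $A_m=A_{(m+k-1)}$; this mode lowers weights by $m$.

A vertex algebra $\cA$ is \emph{strongly finitely generated} if it is spanned by the iterated Wick products of finitely many elements and their derivatives. Let $C_2(\cA)$ be the span of the elements $A_{(-2)}B$. The Wick product makes $\cA/C_2(\cA)$ a supercommutative algebra, and the images of any strong generators generate it.

For a bigraded space $M=\bigoplus_{k\geq0,\,l\in\ZZ}M[k,l]$, put $M[k]=\bigoplus_lM[k,l]$. If each $M[k]$ is finite dimensional, put
\[
\ch M=\sum_{k,l}\dim M[k,l]\,q^ky^l\in\mathbb Q(y)[[q]].
\]
For two such series, $\doteq$ means that the coefficients of $q^k$ agree for all $k\geq1$. Sections and cohomology of graded sheaves are taken weight by weight.

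\subsection{The $\beta\gamma-bc$ system}
The vertex algebra $\cW(\CC^r)$ has $r$ quadruples of generators $\beta^a,\gamma^a,b^a,c^a$. The first two are even, the last two are odd, and their weights are $1,0,1,0$. The nonzero brackets are
\[
[\beta^a_m,\gamma^a_{-m}]=[b^a_m,c^a_{-m}]=1 .
\]
With summation over $a$ understood, let
\[
Q=\no{\beta^ac^a},\quad J=\no{c^ab^a},\quad G=\no{b^a\partial\gamma^a},\quad L=\no{\beta^a\partial\gamma^a}-\no{b^a\partial c^a}.
\]
Weight and fermion number are the eigenvalues of $L_0$ and $J_0$. Let $\cW_+(\CC^r)$ be the subalgebra generated by $\beta^a$, $\alpha^a=\partial\gamma^a$, $b^a$ and $c^a$. It is also graded by \emph{charge}, where $\alpha^a,c^a$ have charge $1$ and $\beta^a,b^a$ have charge $-1$.

The group $\GL_r$ acts on both algebras, with $\gamma^a$ and $c^a$ transforming as the coordinate functions in $(\CC^r)^*$. For a nonincreasing sequence $\nu$ of $r$ integers, $S_\nu$ denotes the Schur functor of highest weight $\nu$, and $|\nu|$ is the sum of the entries. Define
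\begin{equation}\label{eqn:series}
\begin{gathered}
w_m=\frac{(1+yq^m)(1+y^{-1}q^m)}{(1-q^m)^2},\qquad \Theta=(1+y)\prod_{m\geq1}w_m=\ch\cW_+(\CC),\\
u_m=\frac1{1+yq^m},\qquad P_m=\Theta\,(u_m-u_{m-1}),\qquad N_\nu=\det\big(P_{\nu_a-a+a'}\big)_{a,a'} .
\end{gathered}
\end{equation}
In the second line $m\in\ZZ$, and $a,a'$ run over the indices of $\nu$. In the $q$-adic topology $u_m$ tends to $u_{+\infty}=1$ and $u_{-\infty}=0$ as $m\to\pm\infty$.

\begin{lemma}\label{lem:char}
The multiplicity space of $S_\nu((\CC^r)^*)$ in $\cW_+(\CC^r)$ has character $N_\nu$. Moreover,
\begin{equation}\label{eqn:chB}
\ch\cW(\CC^r)^{\GL_r}=\Theta^r\det(u_{a'-a})_{1\leq a,a'\leq r}=\prod_{s=1}^r\prod_{m\geq s}w_m .
\end{equation}
\end{lemma}

\begin{proof}
Kronecker's identity, a special case of the ${}_1\psi_1$ summation \cite[\S5.2]{GR}, states that
\[
f(x):=\prod_{k\geq1}\frac{(1+yxq^{k-1})(1+y^{-1}x^{-1}q^k)}{(1-xq^{k-1})(1-x^{-1}q^k)}=\Theta\sum_{m\in\ZZ}u_mx^m
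\]
for $|q|<|x|<1$. Hence $(1-x)f(x)=\sum_mP_mx^m$. The $\GL_r$-characters of $\cW(\CC^r)$ and $\cW_+(\CC^r)$ are $\prod_af(x_a)$ and $\prod_a(1-x_a)f(x_a)$. Multiplication by the Weyl denominator shows that $S_\nu$ has multiplicity $\det(e_{\nu_a-a+a'})$ in any character of the form $\prod_a\sum_me_mx_a^m$. This gives both determinants.

Now apply Cauchy's formula
\[
\det\Big(\frac1{1-s_at_{a'}}\Big)=\frac{\prod_{a<a'}(s_a-s_{a'})(t_a-t_{a'})}{\prod_{a,a'}(1-s_at_{a'})}
\]
with $s_a=-yq^{-a}$ and $t_a=q^a$. Each diagonal entry contributes $(1+y)^{-1}$, and each pair $a<a'$ contributes $w_{a'-a}^{-1}$. Thus $\Theta^r\det(u_{a'-a})=\prod_{m\geq1}w_m^{\min(m,r)}$, which is \eqref{eqn:chB}.
\end{proof}

\subsection{The sheaf $\Och_X$}\label{sec:sheaf}
We need the following facts from \cite{MSV,MS1}. On a chart of an $r$-dimensional complex manifold, $\Och=\cW_+(\CC^r)\otimes\cO$. The construction is functorial for local biholomorphisms, and an affine change of coordinates acts on the two tensor factors separately.

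The operators $L_0$, $J_0$ and $Q_0$ do not depend on the coordinates. Nor does the section $\iota_\xi=\no{\xi^ab^a}$ attached to a vector field $\xi=\xi^a\partial/\partial\gamma^a$. Since $Q_0\gamma^a=c^a$ and $Q_0b^a=\beta^a$, the sections over a chart are generated by the functions, the $\iota_\xi$, and their images under $Q_0$. The infinitesimal action of $\xi$ on $\Och$ is $\cL(\xi)=(Q_0\iota_\xi)_0$.

\section{Vector bundles corresponding to projective structures}\label{sec:proj}

From now on $d\geq1$ and $n=d+1$. The coordinates of $\CC^n$ are $\gamma^0,\dots,\gamma^d$, and $\nu=(\nu_0\geq\dots\geq\nu_d)$ runs over the highest weights of $\GL_n$.

\subsection{The sheaf on the cone}
A \emph{projective structure} on a $d$-dimensional complex manifold $X$ is an atlas with values in $\PP^d$ whose transition maps are locally given by elements of $\PGL_n$. By gluing, a $\PGL_n$-equivariant sheaf on $\PP^d$ gives a sheaf on $X$. This operation is exact, and it takes $\Och_{\PP^d}$ to $\Och_X$.

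Let $\pi:Y=\CC^n\setminus\{0\}\to\PP^d$ be the projection. The dilation invariant one-forms on $Y$ form the bundle $\cV=(\CC^n)^*\otimes\cO(-1)$. The Euler sequence gives an extension
\begin{equation}\label{eqn:euler}
0\to\Omega^1_X\to\cV_X\to\cO_X\to0 .
\end{equation}
The quotient of $Y$ by the $n$-th roots of unity is, equivariantly, the complement of the zero section in the canonical bundle of $\PP^d$. So $\cV_X^*$ is the Atiyah bundle of $K_X$, and the class of \eqref{eqn:euler} is a nonzero multiple of $c_1(K_X)\in H^1(X,\Omega^1_X)$.

Let $\tO=(\pi_*\Och_Y)^{\CC^*}$, and let $\tO_X$ be the corresponding sheaf of vertex algebras on $X$. Its global sections contain
\[
\cB=\cW(\CC^n)^{\GL_n}.
\]
The group $\GL_n$ acts on the two factors of $\Och_Y=\cW_+(\CC^n)\otimes\cO_Y$ separately. A summand $S_\nu((\CC^n)^*)$ of the first factor therefore contributes $S_\nu((\CC^n)^*)\otimes\cO(-|\nu|)=S_\nu\cV$ to $\tO$. By Lemma \ref{lem:char},
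\begin{equation}\label{eqn:bundle}
\tO_X[k,l]\cong\bigoplus_\nu(S_\nu\cV_X)^{\oplus N_\nu[k,l]},
\end{equation}
where $N_\nu[k,l]$ is the coefficient of $q^ky^l$ in $N_\nu$. In particular $\tO_X[k]$ is a holomorphic vector bundle of finite rank.

\subsection{A reduction functor}
Besides $Q$, $J$ and $L$, the algebra $\cB$ contains
\[
\psi=\no{\gamma^ab^a},\qquad j=Q_0\psi=\no{\gamma^a\beta^a}+\no{c^ab^a},\qquad \Xi=\no{\beta^a\partial c^a}.
\]
Here $\psi=\iota_\xi$ for the Euler field $\xi$, so $j_0$ is the infinitesimal dilation. Wick's theorem gives
\begin{equation}\label{eqn:rel}
\begin{gathered}
{[j_k,j_m]}=[j_k,\psi_m]=[j_k,Q_m]=[\psi_k,\psi_m]=[Q_k,Q_m]=0,\\
[j_k,J_m]=[J_k,J_m]=nk\,\delta_{k+m,0},\qquad [Q_k,\psi_m]=j_{k+m}+nk\,\delta_{k+m,0},\\
[\psi_k,J_m]=\psi_{k+m},\qquad[\psi_0,\Xi_0]=L_0,\qquad[j_k,\Xi_0]=kQ_k .
\end{gathered}
\end{equation}
For the last two relations, note that the derivation $\psi_0$ sends $\beta^a$ to $-b^a$ and $c^a$ to $\gamma^a$, so that $\psi_0\Xi=L$. Also $j_1\Xi=Q$, while $j_k\Xi=0$ for the other $k\geq0$.

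Call a $\cB$-module $M$ \emph{admissible} if $j_0$ acts by zero and $M=\bigoplus_{k\geq0,\,l}M[k,l]$ is graded by integer eigenvalues of $L_0$ and $J_0$. The modules $\cB$, $\tO_X(U)$ and $H^p(X,\tO_X)$ are admissible.

\begin{definition}
Let a superscript $j$ or $\psi$ denote the common kernel of the modes $j_k$ or $\psi_k$ with $k\geq0$. For an admissible module $M$, put
\[
R(M)=M^j\Big/\sum_{k>0}j_{-k}M^j,\qquad \Phi(M)=R(M)^\psi\Big/\sum_{k>0}\psi_{-k}R(M)^\psi .
\]
\end{definition}

By \eqref{eqn:rel}, all $\psi_k$ and $Q_k$ act on $R(M)$, and $Q_0$ acts on $\Phi(M)$. If $M$ is a vertex algebra containing $\cB$, each step takes the commutant of a field and divides by the ideal which that field generates in it. So $\Phi(M)$ is then a vertex algebra. Let
\[
R^\circ(M)=\{v\in R(M)\mid \psi_kv=Q_kv=0\text{ for all }k>0\}.
\]

\begin{lemma}\label{lem:fock}
The functor $R^\circ$ is exact, and $\Phi(M)\cong\Ker\big(\psi_0|_{R^\circ(M)}\big)$ naturally in $M$. Moreover, with $J'=J-j/2$,
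\begin{equation}\label{eqn:fock}
M\cong\CC[j_{-k},J'_{-k}]_{k>0}\otimes R(M),\qquad R(M)=\textstyle\bigwedge[\psi_{-k},Q_{-k}]_{k>0}\otimes R^\circ(M).
\end{equation}
In the first formula $R(M)$ is identified with a subspace of $M^j$.
\end{lemma}

\begin{proof}
Let $M'$ be a nonnegatively graded space with operators $x_k,x'_k$ ($k\neq0$) of degree $-k$, all of the same parity. Suppose that
\[
[x_k,x_m]=[x'_k,x'_m]=0,\qquad[x'_k,x_m]=nk\,\delta_{k+m,0}.
\]
By the algebraic Stone--von Neumann theorem, $M'$ is the tensor product of the free supercommutative algebra on the negative modes and the common kernel $M'_{\mathrm{vac}}$ of the positive modes. Thus $M'_{\mathrm{vac}}$ is also the quotient of $M'$ by the images of the negative modes, so it is an exact functor of $M'$. The common kernel of the $x_k$ with $k>0$ is freely generated from $M'_{\mathrm{vac}}$ by the $x_{-k}$.

Apply this to $(x,x')=(j,J')$ on $M$. It identifies $R(M)$ with $M_{\mathrm{vac}}$. All $j_k$ vanish on $R(M)$, so we may apply it again to $(x,x')=(\psi,Q)$ on $R(M)$. This proves \eqref{eqn:fock} and the exactness. On $R(M)$ the operator $\psi_0$ supercommutes with all $\psi_k$ and $Q_k$, which gives the description of $\Phi(M)$.
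\end{proof}

\begin{proposition}\label{prop:exact}
The functor $\Phi$ is left exact. For $k\geq1$, the differential $\psi_0$ is acyclic on $R^\circ(M)[k]$, and the functor $M\mapsto\Phi(M)[k]$ is exact. If the weight spaces of $M$ are finite dimensional, then
\[
\ch\Phi(M)\doteq\Theta^{-1}\ch M .
\]
\end{proposition}

\begin{proof}
Left exactness follows from Lemma \ref{lem:fock}. Consider the odd operator
\[
\eta=\Xi_0-\frac1n\sum_{m>0}(J_{-m}Q_m+Q_{-m}J_m).
\]
By \eqref{eqn:rel} it commutes with every $j_k$, so it acts on $R(M)$. Also
\[
[\psi_0,\eta]=L_0-\frac1n\sum_{m>0}\big(\psi_{-m}Q_m-Q_{-m}\psi_m+J_{-m}j_m+j_{-m}J_m\big).
\]
For $m>0$, the operator $j_m$ kills $M^j$ and $J_m$ preserves it. So the last two terms in the sum vanish on $R(M)$. The first two vanish on $R^\circ(M)$.

The projection $R(M)\to R^\circ(M)$ given by \eqref{eqn:fock} commutes with $\psi_0$. Composing $\eta$ with it gives a natural operator $\eta^\circ$ on $R^\circ(M)$ with $[\psi_0,\eta^\circ]=L_0$. Hence $\psi_0$ is acyclic in weight $k\geq1$, and $k^{-1}\psi_0\eta^\circ$ is a natural projection of $R^\circ(M)[k]$ onto $\Phi(M)[k]$. A direct summand of an exact functor is exact.

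Since $\psi_0$ lowers the fermion number by one, acyclicity gives $\ch R^\circ(M)\doteq(1+y)\ch\Phi(M)$. By \eqref{eqn:fock}, $\ch R^\circ(M)=(1+y)\Theta^{-1}\ch M$.
\end{proof}

\subsection{A canonical isomorphism}

\begin{lemma}\label{lem:local}
For each open set $U\subset\PP^d$ that misses a hyperplane, there is an isomorphism of bigraded vertex algebras $\Och(U)\cong\Phi(\tO(U))$. These isomorphisms commute with restrictions and with the action of $\PGL_n$.
\end{lemma}

\begin{proof}
Choose linear coordinates with $\gamma^0\neq0$ on $U$. On $\pi^{-1}(U)$ use the coordinates $x^a=\gamma^a/\gamma^0$ ($1\leq a\leq d$) and $t=\log\gamma^0$. Dilations and changes of branch are translations of $t$. Hence
\[
\tO(U)=\Och(U)\otimes\cW_+(\CC),
\]
where the second factor is generated by $\beta^t,\partial t,b^t,c^t$. The Euler field is $\partial/\partial t$, so $\psi=b^t$ and $j=\beta^t$ by section \ref{sec:sheaf}. Taking the commutant of $j$ removes $\partial t$, and the first quotient removes $\beta^t$. Taking the commutant of $\psi$ then removes $c^t$, and the second quotient removes $b^t$. Thus $\Phi(\tO(U))\cong\Och(U)$.

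This isomorphism commutes with $L_0$, $J_0$ and $Q_0$. It matches a function $f$ with the class of $\pi^*f$. It matches $\iota_\xi$ with the class of $\iota_{\tilde\xi}$, where $\tilde\xi$ is any dilation invariant lift of $\xi$. Indeed, two lifts differ by some $f\,\partial/\partial t$, and $\psi_{-1}f$ has class zero. By section \ref{sec:sheaf} these properties determine the isomorphism. They involve no choice of coordinates, which proves the last assertion.
\end{proof}

For a vector bundle $E$ on a compact manifold $X$, write $h^p(E)=\dim H^p(X,E)$.

\begin{theorem}\label{thm:proj}
Let $X$ be a compact complex manifold with a projective structure. Then $H^0(X,\Och_X)\cong\Phi(H^0(X,\tO_X))$ as vertex algebras. For all $p\geq0$ and $k\geq1$,
\[
H^p(X,\Och_X)[k,l]\cong\Phi\big(H^p(X,\tO_X)\big)[k,l].
\]
Consequently
\begin{equation}\label{eqn:proj}
\ch H^p(X,\Och_X)\doteq\Theta^{-1}\sum_\nu N_\nu\,h^p(S_\nu\cV_X).
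\end{equation}
\end{theorem}

\begin{proof}
Cover $X$ by finitely many Stein charts of the projective structure, each with image missing a hyperplane. Their intersections are Stein, and on them $\Och_X[k]$ and $\tO_X[k]$ are isomorphic to finite sums of copies of $\cO$. So this cover computes the cohomology of both sheaves. By Lemma \ref{lem:local}, $\Phi$ takes the \v Cech complex of $\tO_X$ to that of $\Och_X$. Now apply Proposition \ref{prop:exact} and \eqref{eqn:bundle}.
\end{proof}

On $\PP^d$ each $S_\nu\cV$ is a sum of line bundles. So \eqref{eqn:proj} contains the result \cite[Theorem 2.5B]{MS2} that $H^p(\PP^d,\Och)$ lies in weight zero for $0<p<d$.

\section{Cohomology on Compact Ball Quotients}\label{sec:ball}

A \emph{compact ball quotient} is a manifold $X=\Gamma\backslash\mathbb B^d$, where $\mathbb B^d\subset\PP^d$ is the unit ball and $\Gamma\subset\PU(d,1)$ is a torsion free cocompact lattice. It has a projective structure, and $c_1(K_X)$ is represented by an invariant K\"ahler form $\omega$. In this section we evaluate \eqref{eqn:proj} for such an $X$.

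\subsection{A decomposition of $S_\nu\cV$}
For $\mu=(\mu_1\geq\dots\geq\mu_d)\in\ZZ^d$, let $E_\mu=S_\mu(\Omega^1)$, on $\PP^d$ or on $X$. Write $\mu\prec\nu$ if
\[
\nu_0\geq\mu_1\geq\nu_1\geq\dots\geq\mu_d\geq\nu_d .
\]
By \eqref{eqn:euler} and the branching rule from $\GL_n$ to $\GL_d$, the bundle $S_\nu\cV$ has a filtration by homogeneous subbundles with
\begin{equation}\label{eqn:filt}
F^m/F^{m+1}=\bigoplus_{\mu\prec\nu,\ |\mu|=m}E_\mu .
\end{equation}
Let $\Lambda$ be the set of $\lambda=(\lambda_0\geq\dots\geq\lambda_d)\in\ZZ^n$ with $|\lambda|=0$. For $\lambda\in\Lambda$ and $0\leq i\leq d$, put
\[
\lambda^{(i)}=(\lambda_0+1,\dots,\lambda_{i-1}+1,\lambda_{i+1},\dots,\lambda_d)\in\ZZ^d .
\]
For example, $\lambda=0$ gives $E_{\lambda^{(i)}}=\Omega^i$. By Bott's theorem \cite{Bt}, $H^i(\PP^d,E_{\lambda^{(i)}})\neq0$. Let $I_\nu$ be the set of pairs $(\lambda,i)$ with $0\leq i<d$ such that $\lambda^{(i)}\prec\nu$ and $\lambda^{(i+1)}\prec\nu$.

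\begin{lemma}\label{lem:split}
As an equivariant sheaf of vector spaces, $S_\nu\cV$ is the direct sum of one extension
\begin{equation}\label{eqn:T}
0\to E_{\lambda^{(i+1)}}\to\cT\to E_{\lambda^{(i)}}\to0
\end{equation}
for each $(\lambda,i)\in I_\nu$, and of the bundles $E_\mu$ for the remaining $\mu\prec\nu$. The same therefore holds on $X$.
\end{lemma}

\begin{proof}
The center of $U(\mathfrak{sl}_n)$ acts on the sheaf of sections of a homogeneous bundle. This action commutes with $\PGL_n$ and with homogeneous bundle maps. Germs of sections of $E_\mu$ embed in the dual of a generalized Verma module, so the center acts on $E_\mu$ by a character. By Harish-Chandra's theorem, two of these characters agree exactly when the multisets
\[
\{-|\mu|,\ \mu_1-1,\ \dots,\ \mu_d-d\}
\]
agree. The last $d$ entries are distinct, so a multiset with a repeated entry determines $\mu$. Any other such multiset equals $\{\lambda_a-a\}_{0\leq a\leq d}$ for a unique $\lambda\in\Lambda$, and then $\mu$ is one of the $\lambda^{(i)}$.

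If $\lambda^{(i)}\prec\nu$ and $\lambda^{(i')}\prec\nu$ with $i'\geq i+2$, then
\[
\lambda_{i+1}=\lambda^{(i)}_{i+1}\geq\nu_{i+1}\geq\lambda^{(i')}_{i+2}=\lambda_{i+1}+1,
\]
which is impossible. So each character occurs at most twice in \eqref{eqn:filt}, and the repeated ones correspond to $I_\nu$. The decomposition into generalized eigensheaves is the required one.
\end{proof}

\subsection{The connecting maps}

\begin{lemma}\label{lem:lefschetz}
On a compact ball quotient, the connecting map
\[
\delta:H^p(X,E_{\lambda^{(i)}})\to H^{p+1}(X,E_{\lambda^{(i+1)}})
\]
of \eqref{eqn:T} is injective if $i+p<d$, and surjective if $i+p\geq d$. Hence its rank is
\begin{equation}\label{eqn:rank}
r^p_{\lambda,i}=\min\big\{h^p(E_{\lambda^{(i)}}),\ h^{p+1}(E_{\lambda^{(i+1)}})\big\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $E_i=E_{\lambda^{(i)}}$. Decompose $\mathfrak{sl}_n=\mathfrak n^-\oplus\mathfrak{gl}_d\oplus\mathfrak n$, where $\mathfrak{gl}_d\oplus\mathfrak n$ is the stabilizer of the origin. As $\GL_d$-modules, $\mathfrak n^-$ and $\mathfrak n$ are the tangent and cotangent spaces at the origin.

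The representation $V_\lambda=S_\lambda((\CC^n)^*)$ of $\PGL_n$ defines a polarized complex variation of Hodge structure on $X$ \cite{Z}. Let $(\cE,\theta)$ be the associated graded Higgs bundle, and let $\mathbb H^m$ be the hypercohomology of $(\cE\otimes\Omega_X^\bullet,\theta)$. The hard Lefschetz theorem for harmonic bundles \cite[\S\S2, 4]{Si} says that $\omega^s:\mathbb H^{d-s}\to\mathbb H^{d+s}$ is an isomorphism for all $s\geq 0$. So $\omega:\mathbb H^m\to\mathbb H^{m+2}$ is injective for $m<d$ and surjective for $m\geq d$.

The complex $(\cE\otimes\Omega_X^\bullet,\theta)$ is associated with the complex of $\GL_d$-modules that computes $H^*(\mathfrak n^-,V_\lambda)$. By Kostant's theorem \cite{Kos}, its $i$-th cohomology bundle is $E_i$. Since $\GL_d$ is reductive, the complex is the direct sum of its cohomology and a contractible complex. Therefore
\[
\mathbb H^m=\bigoplus_{i+p=m}H^p(X,E_i).
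\]
Exterior multiplication followed by projection gives a map $\phi:\Omega^1\otimes E_i\to E_{i+1}$, which comes from a map of $\GL_d$-modules. On Dolbeault representatives one sees that multiplication by $\omega$ is, up to signs, the direct sum of the maps
\begin{equation}\label{eqn:cup}
H^p(X,E_i)\to H^{p+1}(X,E_{i+1}),\qquad\sigma\mapsto\phi([\omega]\cup\sigma).
\end{equation}
So \eqref{eqn:cup} is injective for $i+p<d$ and surjective for $i+p\geq d$.

\emph{Case 1: $\phi=0$.} Then the source of $\delta$ is zero for $i+p<d$, and its target is zero for $i+p\geq d$. The lemma follows.

\emph{Case 2: $\phi\neq0$.} Then $|\lambda^{(i+1)}|=m+1$, where $m=|\lambda^{(i)}|$. Take the preimage of $E_i$ in $F^m/F^{m+2}$, and divide it by the summands of $F^{m+1}/F^{m+2}$ other than $E_{i+1}$. This gives a homogeneous vector bundle which is an extension of $E_i$ by $E_{i+1}$. The extension is isomorphic to \eqref{eqn:T}, because passing to a generalized eigensheaf is exact.

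On the fiber of this bundle, $\mathfrak n$ acts through a $\GL_d$-map $\mathfrak n\otimes E_i\to E_{i+1}$. Pieri's rule is multiplicity free, so this map is $\kappa\phi$ for a constant $\kappa$. Thus $\cT$ is the pushout of \eqref{eqn:euler}${}\otimes E_i$ along $\kappa\phi$.

If $\kappa=0$, then $E_i\oplus E_{i+1}$ is a direct summand of $S_\nu\cV$ on $\PP^d$. By Bott's theorem $S_\nu\cV$ then has cohomology in both degrees $i$ and $i+1$. This is impossible for a sum of copies of $\cO(-|\nu|)$. So $\kappa\neq0$. The class of \eqref{eqn:euler} is a nonzero multiple of $[\omega]$, and hence $\delta$ is a nonzero multiple of \eqref{eqn:cup}.
\end{proof}

\subsection{The cohomology groups}
For $\lambda\in\Lambda$ and $0\leq i<d$, define
\begin{equation}\label{eqn:D}
D_{\lambda,i}=\Theta^d\det(e_{aa'})_{0\leq a,a'\leq d},\qquad
e_{aa'}=\begin{cases}1-u_{\lambda_a-a+a'},&a\leq i,\\ u_{\lambda_a-a+a'},&a>i.\end{cases}
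\end{equation}
Modulo any power of $q$, only finitely many $N_\nu$ are nonzero. So the sums below converge $q$-adically and may be rearranged.

\begin{lemma}\label{lem:sum}
We have
\[
\sum_{\nu:\ \mu\prec\nu}N_\nu=\Theta N_\mu,\qquad\sum_{\nu:\ (\lambda,i)\in I_\nu}N_\nu=\Theta D_{\lambda,i}.
\]
\end{lemma}

\begin{proof}
The first identity follows by restricting $\cW_+(\CC^n)=\cW_+(\CC)\otimes\cW_+(\CC^d)$ to $\GL_d$. For the second, put $\ell_a=\lambda_a-a$, $\ell_{-1}=+\infty$ and $\ell_{d+1}=-\infty$. The condition $(\lambda,i)\in I_\nu$ means that
\[
\ell_a<\nu_a-a\leq\ell_{a-1}\quad(a\leq i),\qquad\ell_{a+1}<\nu_a-a\leq\ell_a\quad(a>i).
\]
These ranges are independent, so the determinant $N_\nu$ can be summed row by row. The sums telescope. The entry in position $(a,a')$ becomes
\[
\Theta(u_{\ell_{a-1}+a'}-u_{\ell_a+a'})\quad(a\leq i),\qquad\Theta(u_{\ell_a+a'}-u_{\ell_{a+1}+a'})\quad(a>i).
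\]
Replace row $a$ by the sum of rows $0,\dots,a$ if $a\leq i$, and by the sum of rows $a,\dots,d$ if $a>i$. This does not change the determinant, and it gives the matrix $(\Theta e_{aa'})$.
\end{proof}

\begin{theorem}\label{thm:ball}
Let $X$ be a compact ball quotient of dimension $d\geq1$, and let $p\geq0$. Then $H^p(X,\Och_X)[0,l]=H^p(X,\Omega_X^l)$, and
\begin{equation}\label{eqn:main}
\ch H^p(X,\Och_X)\doteq\sum_\mu N_\mu\,h^p(E_\mu)-\sum_{\lambda\in\Lambda}\sum_{i=0}^{d-1}D_{\lambda,i}\,\big(r^p_{\lambda,i}+r^{p-1}_{\lambda,i}\big).
\end{equation}
Here $N_\mu$, $D_{\lambda,i}$ and $r^p_{\lambda,i}$ are given by \eqref{eqn:series}, \eqref{eqn:D} and \eqref{eqn:rank}, with $r^{-1}_{\lambda,i}=0$. For $p=0$ the last factor equals $h^0(E_{\lambda^{(i)}})$.
\end{theorem}

\begin{proof}
The first assertion holds because the weight zero part of $\Och_X$ is $\Omega_X^\bullet$. By Lemmas \ref{lem:split} and \ref{lem:lefschetz},
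\[
h^p(S_\nu\cV_X)=\sum_{\mu\prec\nu}h^p(E_\mu)-\sum_{(\lambda,i)\in I_\nu}\big(r^p_{\lambda,i}+r^{p-1}_{\lambda,i}\big).
\]
Substitute this in \eqref{eqn:proj} and use Lemma \ref{lem:sum}. The last assertion is the injectivity in Lemma \ref{lem:lefschetz}.
\end{proof}

\section{The Algebra of Global Sections}\label{sec:global}

\subsection{The $\mathfrak{sl}_{d+1}$-invariants in a $\beta\gamma-bc$ system}
Regard $\mathfrak{sl}_n$ as the Lie algebra of projective vector fields on $\CC^d\subset\PP^d$, and let
\[
\cM_d=\{A\in\cW(\CC^d)\mid\cL(\xi)A=0\text{ for all }\xi\in\mathfrak{sl}_n\}.
\]
Thus $\cM_1$ is the algebra $\cW^T(V)\cong M_1$ of \cite{SX}. Invariance under translations and dilations shows that $\cM_d$ lies in the charge zero part of $\cW_+(\CC^d)$.

The germ at the origin of an element of $\cM_d$ is fixed by the stabilizer in $\PGL_n$, which is connected. Its translates therefore glue to an invariant section on $\PP^d$. Conversely, an invariant section has constant coefficients on $\CC^d$. So, as in \cite{MS1},
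\[
\cM_d=H^0(\PP^d,\Och)^{\PGL_n}.
\]
In particular $\cM_d$ is a subalgebra of $H^0(X,\Och_X)$ whenever $X$ has a projective structure.

\begin{theorem}\label{thm:inv}
There is an isomorphism of vertex algebras $\cM_d\cong\Phi(\cB)$, and
\[
\ch\cM_d=\frac{y+\Pi_d}{1+y},\qquad\text{where}\quad\Pi_d=\prod_{s=2}^{d+1}\prod_{m\geq s}w_m .
\]
\end{theorem}

\begin{proof}
We have $H^0(\PP^d,\tO)=\cW(\CC^n)^{\CC^*}$. This is the direct sum of its $\PGL_n$-isotypic components, each of which is a $\cB$-module, and the invariant component is $\cB$. The isomorphism of Theorem \ref{thm:proj} is equivariant by Lemma \ref{lem:local}. Taking invariants gives $\cM_d\cong\Phi(\cB)$. By Proposition \ref{prop:exact} and \eqref{eqn:chB},
\[
\ch\cM_d\doteq\Theta^{-1}\ch\cB=\Pi_d/(1+y).
\]
The weight zero part of $\Phi(\cB)$ is $\CC$, which fixes the constant term.
\end{proof}

\subsection{Strong generators}
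The next lemma extends the splitting $M_1\oplus M_2$ of \cite{SX}. It lets us pass from $\cM_d$ to all global sections.

\begin{lemma}\label{lem:quotient}
If $X$ is a compact ball quotient, then $H^0(X,\Och_X)$ is the direct sum of $\cM_d$ and an ideal.
\end{lemma}

\begin{proof}
On a chart, let $\mathcal F^m\subset\cW_+(\CC^d)\otimes\cO$ be the part whose first factor has charge at least $m$. The modes of functions preserve this filtration. The modes of $\alpha^a,c^a$ raise it by one, and those of $\beta^a,b^a$ lower it by at most one. So all vertex products of $\mathcal F^m$ with $\mathcal F^{m'}$ lie in $\mathcal F^{m+m'}$, and the products in the associated graded sheaf are $\cO$-linear. Under a change of coordinates the generators transform as tensors, except for an additional term in $\beta^a$ that lies in $\mathcal F^0$. Hence the filtration is global, and $\mathcal F^m/\mathcal F^{m+1}$ is a sum of bundles $E_\mu$ with $|\mu|=m$.

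The mean curvature of $E_\mu$ is $|\mu|$ times a positive constant. By Bochner's theorem \cite[III.1.9]{Ko}, its holomorphic sections vanish if $|\mu|<0$, and are parallel if $|\mu|=0$. So all global sections of $\Och_X$ lie in $\mathcal F^0$, and $H^0(X,\mathcal F^1)$ is an ideal. This ideal meets $\cM_d$ in zero.

Lift a global section $A$ to $\mathbb B^d$. Its image in $\mathcal F^0/\mathcal F^1$ is a parallel tensor. The holonomy group of the ball is the full isotropy group $\mathrm U(d)$, so this tensor is $\PU(d,1)$-invariant. Let $\bar A$ be the average of the pullbacks of $A$ over the compact space $\Gamma\backslash\PU(d,1)$. Then $A-\bar A$ lies in $\mathcal F^1$. The section $\bar A$ is $\PU(d,1)$-invariant, so it is killed by $\mathfrak{sl}_n$. In particular its coefficients are constant, and $\bar A\in\cM_d$.
\end{proof}

\begin{theorem}\label{thm:sfg}
For every $d\geq1$, the vertex algebra $\cM_d$ is not strongly finitely generated. The same holds for $H^0(X,\Och_X)$, for every compact ball quotient $X$.
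\end{theorem}

\begin{proof}
By Lemma \ref{lem:quotient} it suffices to treat $\cM_d\cong\Phi(\cB)$. The algebra $\cB$ is the super $\cW_{1+\infty}$ algebra of central charge $n$. Creutzig and Linshaw \cite{CL} proved that it is strongly generated by the $4n$ fields
\[
A^s=\no{\beta^a\partial^s\gamma^a},\quad\Xi^s=\no{\beta^a\partial^sc^a},\quad\no{b^a\partial^s\gamma^a},\quad\no{b^a\partial^sc^a}\qquad(0\leq s\leq d).
\]
We have $\psi_0A^s=-\no{b^a\partial^s\gamma^a}$ and $\psi_0\Xi^s=A^s-\no{b^a\partial^sc^a}$. So $A^s$, $\Xi^s$, $\psi_0A^s$, $\psi_0\Xi^s$ are also strong generators. They have weight $s+1$ and fermion numbers $0,1,-1,0$.

The associated graded algebra of $\cB$ for Li's filtration is generated, as a differential algebra, by $\cB/C_2(\cB)$ \cite{Li}. It is therefore a quotient of the free differential supercommutative algebra on these $4n$ generators. By \eqref{eqn:chB} the two have the same character, so they coincide. Hence $\cB/C_2(\cB)$ is the free supercommutative algebra on the $4n$ generators.

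Let $\cR$ be its quotient by the four generators with $s=0$. These span the same space as $j,J,\psi,Q$. The derivation $\psi_0$ acts on $\cR$. Grade $\cR=\bigoplus_{e\geq0}\cR^e$ by giving degree zero to $A^s,\Xi^s$ and degree one to $\psi_0A^s,\psi_0\Xi^s$. Then $\psi_0\cR^e\subset\cR^{e+1}$.

The projection $\rho:\cB\to\cR$ takes Wick products to products, kills derivatives, and commutes with $\psi_0$. It also kills the images of $j_{-k}$, $J_{-k}$, $\psi_{-k}$ and $Q_{-k}$ for $k>0$. So it induces maps on $R(\cB)$ and $\Phi(\cB)$, and \eqref{eqn:fock} shows that $\rho(R^\circ(\cB))=\cR$. By Proposition \ref{prop:exact}, the kernel of $\psi_0$ on $R^\circ(\cB)$ is $\CC\oplus\psi_0R^\circ(\cB)$. Therefore
\[
\rho(\Phi(\cB))=\CC\oplus\psi_0\cR .
\]
This is a graded algebra whose degree zero part is $\CC$. Its degree one part contains the linearly independent elements $(A^1)^m\psi_0A^1$, $m\geq0$. So it is not finitely generated. Since strong generators of $\Phi(\cB)$ map to generators of this algebra, no finite set strongly generates $\Phi(\cB)$.
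\end{proof}

We do not decide whether $\cM_d$ is finitely generated when all the products $A_{(m)}B$ are allowed.

\subsection{Closed complex curves}
Now let $d=1$. Theorem \ref{thm:inv} gives
\begin{equation}\label{eqn:M1}
\ch\cM_1=1+(1+y^{-1})\big(q^2+q^3+3q^4+(y+3+y^{-1})q^5+\cdots\big).
\end{equation}

\begin{corollary}\label{cor:conj}
The subalgebra generated by $L$ and $G$ is strictly smaller than $\cM_1=\cW^T(V)$. So the conjecture of \cite{SX} is false.
\end{corollary}

\begin{proof}
The operator product expansions of $L$ and $G$ involve only $L$, $G$ and their derivatives. So these two fields strongly generate the subalgebra. Its part of weight $4$ and fermion number $-1$ is spanned by $\partial^2G$ and $\no{LG}$. But $\dim\cM_1[4,-1]=3$ by \eqref{eqn:M1}.
\end{proof}

An invariant outside this subalgebra is
\[
W=\no{\alpha\,c\,b\,\partial b}-\no{\partial\alpha\,\partial b}-\tfrac16\no{\partial^2\alpha\,b}.
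\]
This can be checked directly. Each of the three monomials lies in $\cW_+(\CC)$ and has charge zero. Put $v=\no{\alpha\,\alpha\,\partial b}$ and $v'=\no{\alpha\,\partial\alpha\,b}$. The operator $\cL(\gamma^2\partial/\partial\gamma)$ sends the three monomials to $2v-v'$, $2v-2v'$ and $6v'$, so it kills $W$. Finally, $W$ is not a combination of $\partial^2G$ and $\no{LG}$, since the first is quadratic and the second involves $\beta$.

\begin{theorem}\label{thm:curve}
Let $X$ be a closed complex curve of genus $g\geq2$. With $\Pi_1=\prod_{m\geq2}w_m$ and $P_m$ as in \eqref{eqn:series},
\begin{align*}
\ch H^0(X,\Och_X)&=\frac{y+\Pi_1}{1+y}+P_1+(g-1)\sum_{m\geq1}(2m-1)P_m,\\
\ch H^1(X,\Och_X)&=\frac{y+y^2\Pi_1}{1+y}+P_0+(g-1)\sum_{m\geq1}(2m-1)P_{1-m}.
\end{align*}
\end{theorem}

\begin{proof}
For $\mu=(m)$ we have $E_\mu=K_X^m$ and $N_\mu=P_m$. For $\lambda=(m,-m)$ with $m\geq0$, we have $E_{\lambda^{(0)}}=K_X^{-m}$ and $E_{\lambda^{(1)}}=K_X^{m+1}$. So the only nonzero rank in \eqref{eqn:rank} is $r^0_{0,0}=1$. By \eqref{eqn:chB}, $\Theta(u_0^2-u_1u_{-1})=\Pi_1/(1+y)$. Using also $1-u_m=yq^mu_m$, we get
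\[
D_{0,0}=\Theta\det\begin{pmatrix}1-u_0&1-u_1\\ u_{-1}&u_0\end{pmatrix}=P_0-\frac{\Pi_1}{1+y}=P_1-\frac{y^2\Pi_1}{1+y}.
\]
By Riemann--Roch and Serre duality, $h^0(K_X^m)=h^1(K_X^{1-m})$ equals $0$ for $m<0$, equals $1$ for $m=0$, and equals $(2m-1)(g-1)+\delta_{m,1}$ for $m\geq1$. Now \eqref{eqn:main} gives both formulas in positive weights. Their constant terms are $1+gy$ and $g+y$, as required.
\end{proof}

In the formula for $H^0$, the first term is the character of $M_1$ and the rest is the character of $M_2$. In weights one and two it returns the dimensions listed in \cite{SX}. In weight three it gives
\[
\begin{array}{c|ccccc}
l&-1&0&1&2&3\\ \hline
\dim H^0(X,\Och_X)[3,l]&g+1&16g-10&38g-32&28g-26&5g-5
\end{array}
\]
and zero for every other $l$.

\end{document}
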